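\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf The Bak-Sneppen evolution model\\ on arbitrary graphs and on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Meester and Znamenski showed that the stationary fitnesses of the Bak-Sneppen model do not tend to $1$ on large circles, nor on graphs that satisfy a growth condition. H\'enard recently identified the limit on the tori of $\ZZ^d$. We remove all conditions on the graph and obtain the best possible constant. On every large connected graph, the stationary fitnesses are dominated, with probability close to one, by independent uniform variables on $(f_c+\eps,1)$, where $f_c$ is the threshold of the circle.

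We also determine the limit on finite $d$-ary trees. The fitnesses become independent and uniform on $(f^*,1)$. In contrast with the lattice, $f^*$ is strictly larger than the critical value for infinite avalanches. The two are of order $d^{-1/2}$ and $d^{-1}$ respectively.

The proofs rest on inequalities for the probability that an avalanche from one vertex updates another.
\end{abstract}

{\footnotesize\noindent{\it MSC subject classifications.} 60K35, 82B26, 92D15.\\
{\it Key words and phrases.} Bak-Sneppen, avalanche, stationary distribution, self-organised criticality, tree, intermediate phase.\par}

\section{Introduction}

In the evolution model of Bak and Sneppen \cite{BS}, each vertex of a finite connected graph $G$ represents a species and carries a number in $[0,1]$, its {\em fitness}. At each step, the vertex with the smallest fitness and all its neighbours are {\em updated}: they receive new, independent, uniformly distributed fitnesses. The rule contains no parameter. Yet on a long circle a threshold emerges, numerically near $2/3$, and in the stationary regime the fitnesses are spread uniformly above it.

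The usual explanation goes through avalanches. Start with all fitnesses above $q$, update a vertex $x$ and its neighbours, and run the dynamics until all fitnesses are above $q$ again. This is a {\em $q$-avalanche with origin $x$}. It also makes sense on an infinite transitive graph $H$. The {\em avalanche critical value} $f_c(H)$ is the infimum of those $q$ for which, with positive probability, infinitely many vertices are updated. One expects the system to organise itself to this value. We write $f_c=f_c(\ZZ)$.

Let $F_G^x$ be the distribution function of the stationary fitness at $x$. Meester and Znamenski \cite{MZ03} proved that on circles $F_G^x(q)$ is bounded away from $0$, if $q$ is close enough to $1$. They extended this to families of graphs in which the smallest balls are large compared with the logarithm of the largest spheres. This covers tori and regular trees, with constants that depend on the family. In \cite{MZ04} they reduced the limit law on the circle to the equality of certain critical values. H\'enard \cite{H} has now completed this programme. His Theorems 1.1 and 1.2 state that $f_c(\ZZ^d)\in(0,1)$, and that the stationary fitnesses at finitely many fixed vertices of $(\ZZ/n\ZZ)^d$ converge in distribution to independent uniform variables on $(f_c(\ZZ^d),1)$. The proof relies on translation invariance.

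Our first result holds for all graphs, without any assumption on growth, degree or symmetry. It says that asymptotically no graph has larger fitnesses than the circle.

\begin{theorem}\label{T1}
For every $q_0\in(f_c,1)$ there exist $c>0$ and $N_0$ with the following property. On every connected graph with $N\ge N_0$ vertices, the stationary fitnesses can be coupled with independent uniform variables $U_x$ on $(q_0,1)$ so that, with probability at least $1-e^{-cN}$, the fitness of each vertex $x$ is at most $U_x$. Moreover, for every $q\in[0,1]$,
\begin{equation}\label{opt}
\lim_{N\to\infty}\ \min_{G,\,x}F^x_G(q)=\frac{(q-f_c)^+}{1-f_c},
\end{equation}
where the minimum is over all connected graphs with $N$ vertices and all their vertices.
\end{theorem}

Our second result gives the limit law for the remaining example of \cite{MZ03}. Fix $d\ge2$. Let $T_n$ be the rooted tree of depth $n$ in which every vertex other than a leaf has $d$ children, and let $T$ be the infinite tree with all degrees $d+1$.

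\begin{theorem}\label{T2}
There exists $f^*=f^*(d)$ with the following properties.
\begin{itemize}
\item[(a)] For each $k$, the joint stationary law of the fitnesses at $k$ distinct vertices of $T_n$ converges to that of $k$ independent uniform variables on $(f^*,1)$. The convergence is in total variation, uniformly in the choice of the vertices.
\item[(b)] For each $q<f^*$ there are $C,c>0$ such that $F^x_{T_n}(q)\le Ce^{-cn}$ for all $n$ and $x$.
\item[(c)] We have
\[
f_c(T)<f^*\qquad\mbox{and}\qquad \frac1{1+2\sqrt d}\le f^*\le\frac1{\sqrt d}.
\]
\end{itemize}
\end{theorem}

For comparison, Gillett, Meester and Nuyens \cite{GMN} proved that $1/(d+2)\le f_c(T)\le 1/d$. So on trees the system does not organise itself to the avalanche critical value. It selects a second threshold, above which an avalanche on a large finite ball reaches any prescribed vertex with probability bounded away from zero.

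This resembles the contact process. On $T$ it has two critical values \cite{P,L}, and it is the second one that governs finite trees \cite{S,CMMV}. We borrow from that theory the use of exponential weights on the tree and the special role of the decay rate $d^{-1/2}$ \cite{L,LS}. Our use of operator bounds follows the approach to percolation in \cite{Hu}. We remark that for the discrete version of the Bak-Sneppen model, non-triviality on graphs of bounded degree is proved in \cite{PV}, with constants that depend on the degree.

Section~\ref{S2} contains the basic inequalities, and Section~\ref{S3} the proof of Theorem~\ref{T1}. In Section~\ref{S4} we give a bound in the opposite direction, in terms of the spectrum of the graph, and some examples. Theorem~\ref{T2} is proved in Section~\ref{S5}.

\section{The graphical representation and the locking thresholds}\label{S2}

Let $G$ be a finite connected graph with vertex set $V$, where $|V|=N$. We write $\dist$ for the graph distance and $B(x,r)$ for balls, and add $G$ as an index when needed. As in \cite{MZ03}, we take the new fitnesses to be exponential with parameter $1$, so that the threshold $q$ becomes $b$, where $q=1-e^{-b}$. For $b\le b'$ we put
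\[
p(b,b')=1-e^{-(b'-b)}.
\]

Denote by $\eta(x,b)$ the duration of a $b$-avalanche with origin $x$, including its first step. Denote by $\xi(x,b)$ its {\em range set}, the connected set of vertices that it updates. The avalanche is determined by the new fitnesses alone. It is over once $N$ consecutive steps have produced only fitnesses above $b$, so $\eta(x,b)$ has an exponential tail.

We use the graphical representation of \cite[Sections 2 and 5]{MZ03}; see also \cite[Proposition 2.1]{H}. Let $\Pi_z$, $z\in V$, be independent Poisson processes of rate $1$ on $(0,\infty)$. Mark each arrival $s\in\Pi_z$ with an independent $s$-avalanche with origin $z$, and draw arrows from $(z,s)$ to $(y,s)$ for all $y$ in the range set of the mark. Paths in $V\times[0,\infty)$ follow arrows or move upwards in the second coordinate. The $b$-avalanches with origin $x$ can then be realised for all $b$ at once. First $B(x,1)$ is updated. Then follow, in increasing order, the marks of all arrivals up to $b$ that are reached by paths from $B(x,1)\times\{0\}$.

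Let $\zeta_y(b,b')$ be the set of vertices reached at threshold $b'$ from $(y,b)$. These sets are independent of $\xi(x,b)$, and $\xi(x,b')$ is their union over $y\in\xi(x,b)$. With probability $p(b,b')$ the process $\Pi_y$ has an arrival in $(b,b']$. Given that the first one is at $s$, its mark is a copy of $\xi(y,s)$, so $\zeta_y(b,b')$ is a copy of $\xi(y,b')$. Hence
\begin{equation}\label{zeta}
P\big(t\in\zeta_y(b,b')\big)=\big(1-p(b,b')\big){\bf 1}\{y=t\}+p(b,b')\,P\big(t\in\xi(y,b')\big).
\end{equation}

\begin{lemma}\label{Lmon}
If $G'$ is a connected subgraph of $G$ containing $x$, then $\xi_{G'}(x,b)$ is stochastically contained in $\xi_G(x,b)$.
\end{lemma}

\begin{proof}
Put $\xi^0_G(x,b)=B_G(x,1)$. Let $\xi^{j+1}_G(x,b)$ be the set reached at threshold $b$ from $B_G(x,1)\times\{0\}$ when the arrows at each arrival $(z,s)$ are drawn to a copy of $\xi^j_G(z,s)$. By induction, $\xi^j_{G'}$ is stochastically contained in $\xi^j_G$: use the same Poisson processes on the vertices of $G'$, and couple the marks.

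Let $\delta_j(b)$ be the maximum over $x$ of the total variation distance between $\xi^j_G(x,b)$ and $\xi_G(x,b)$. Coupling the marks optimally gives $\delta_{j+1}(b)\le N\int_0^b\delta_j(s)\,ds$, so $\delta_j(b)\le(Nb)^j/j!\to0$. The same holds on $G'$, and the stochastic order passes to the limit.
\end{proof}

Our main object is the matrix
\[
M_b(x,y)=P\big(y\in\xi(x,b)\big).
\]
Its entries increase with $b$ and with the graph, and they equal $1$ when $\dist(x,y)\le1$.

\begin{lemma}\label{Lineq}
Let $b\le b'$ and $p=p(b,b')$. For all vertices $x_0,\dots,x_j$,
\begin{equation}\label{chain}
M_{b'}(x_0,x_j)\ge\prod_{i=1}^j pM_b(x_{i-1},x_i).
\end{equation}
Entrywise, we have
\begin{equation}\label{upper}
M_{b'}\le M_b+pM_bM_{b'},
\end{equation}
and for every function $\varphi>0$,
\begin{equation}\label{ric}
M_b\varphi\le r\varphi\ \mbox{ and }\ pr<1\quad\mbox{imply}\quad M_{b'}\varphi\le\frac{r}{1-pr}\,\varphi.
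\end{equation}
Finally, if $0\le w_y\le M_b(y,t)$ for all $y$, and $w=\sum_yw_y>0$, then
\begin{equation}\label{conc}
M_{b+\eps}(x,t)\ge\frac{1-e^{-\eps w}}{w}\sum_yM_b(x,y)w_y.
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{zeta}), $M_{b'}(x,t)\ge pM_b(x,y)M_{b'}(y,t)$ for every $y$. Iterating this gives (\ref{chain}). A union bound over $y\in\xi(x,b)$ gives (\ref{upper}). Hence the finite number $r'=\max_x(M_{b'}\varphi)(x)/\varphi(x)$ satisfies $r'\le r+prr'$, which is (\ref{ric}).

Given $\xi(x,b)=A$, the number of arrivals in $A\times(b,b+\eps]$ whose mark updates $t$ is Poisson with mean at least $\eps u$, where $u=\sum_{y\in A}w_y\le w$. By concavity, $1-e^{-\eps u}\ge(u/w)(1-e^{-\eps w})$. Taking expectations gives (\ref{conc}).
\end{proof}

We turn to the stationary regime. With probability bounded below, uniformly in the initial state, the following happens. First, $N$ steps produce only fitnesses above $1$. Next, the minimum follows a prescribed walk of $2N$ steps through all vertices, because each time only the next vertex of the walk receives a fitness below $1$. The last step produces no such fitness. On this event the final fitnesses are independent exponentials conditioned to exceed $1$. So Doeblin's condition holds. The stationary law is therefore unique, invariant under automorphisms, and approached in total variation.

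Let $X_x$ be the current fitness of $x$. The {\em locking threshold} $Y_x$, a notion from \cite{MZ04}, is the largest minimal fitness selected in the steps after the last update of $x$. It is $0$ if there are no such steps. In the stationary regime,
\begin{equation}\label{lock}
\mbox{the $X_x-Y_x$ are independent exponentials, independent of $(Y_x)_{x\in V}$.}
\end{equation}
Indeed, start from independent exponential fitnesses and $Y\equiv0$. By induction and lack of memory, the $X_x-Y_x$ are independent exponentials given the values and positions of all earlier minima. This passes to the limit, because by the event above the time since all vertices were last updated is tight.

Put $S_b=\{x:Y_x\le b\}$ and $D_b(y)=E\,\eta(y,b)$. Let $\nu_b(y)$ be the stationary probability that the minimal fitness exceeds $b$ and is located at $y$. For a function $\varphi$ on $V$ we write $\nu_b\varphi=\sum_y\nu_b(y)\varphi(y)$ and $\varphi(A)=\sum_{x\in A}\varphi(x)$.

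\begin{lemma}\label{Lstat}
Let $\xi_j(y,b)$ be the set updated in the first $j$ steps of the $b$-avalanche with origin $y$. For every function $g$ of subsets of $V$,
\begin{equation}\label{palm}
E\,g(S_b)=\sum_y\nu_b(y)\,E\sum_{j=1}^{\eta(y,b)}g\big(\xi_j(y,b)\big).
\end{equation}
In particular $\nu_bD_b=1$. Moreover,
\begin{equation}\label{nu}
\nu_b(x)=\int_b^\infty\sum_y\nu_s(y)M_s(y,x)\,ds.
\end{equation}
\end{lemma}

\begin{proof}
Observe the stationary process at time $0$. Let $-j<0$ be the last earlier time at which the minimal fitness exceeded $b$, and let $y$ be its position. A $b$-avalanche with origin $y$ started at that time and lasted at least $j$ steps. By definition of the locking thresholds, $S_b$ is the set updated in these $j$ steps. Summing over $j$ and $y$ gives (\ref{palm}).

The minimal fitness at time $0$ exceeds $b$ precisely when this avalanche has duration $j$. So the same decomposition gives
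\[
P\big(Y_x\le b,\ \min_zX_z>b\big)=\sum_y\nu_b(y)M_b(y,x).
\]
By (\ref{lock}), given $Y$, the probability density for the minimum to be located at $x$ and to have the value $s$ is
\[
{\bf 1}\{Y_x\le s\}\prod_ze^{-(s-Y_z)^+}={\bf 1}\{Y_x\le s\}\,P\big(\min_zX_z>s\,\big|\,Y\big).
\]
Take expectations and integrate over $s>b$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S3}

The proof has two steps. We first show that an avalanche reaches any given vertex with probability bounded below. We then show that this forces all locking thresholds down. The first lemma uses summable increments of the threshold, an idea taken from \cite[Lemma 3.1]{MZ03}.

\begin{lemma}\label{Lspread}
Let $W\subseteq V$ and $v,\mu>0$, and let $k_0<k_1<\cdots$ be positive integers. Suppose that, whenever $x,t\in W$ and $k_j<\dist(x,t)\le k_{j+1}$, at least $v(4/3)^j$ vertices of $W$ lie within distance $k_j$ of both $x$ and $t$. If $M_b(x,y)\ge\mu$ for all $x,y\in W$ with $\dist(x,y)\le k_0$, then
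\[
M_{b+40/(v\mu)}(x,y)\ge\mu/2\qquad\mbox{for all }x,y\in W.
\]
\end{lemma}

\begin{proof}
Put $b_0=b$, $\mu_0=\mu$, and
\[
b_{j+1}=b_j+\frac{2(j+2)}{v\mu}\Big(\frac34\Big)^j,\qquad \mu_{j+1}=\mu_j\big(1-e^{-(j+2)}\big).
\]
Then $b_j\uparrow b+40/(v\mu)$ and $\mu_j\ge\mu/2$. We show by induction that $M_{b_j}(x,t)\ge\mu_j$ for $x,t\in W$ with $\dist(x,t)\le k_j$.

Suppose this holds for $j$, and let $k_j<\dist(x,t)\le k_{j+1}$. Apply (\ref{conc}) with $w_y=\mu_j$ for the vertices of $W$ within distance $k_j$ of both $x$ and $t$, and $w_y=0$ otherwise. Since $(b_{j+1}-b_j)w\ge j+2$, we obtain $M_{b_{j+1}}(x,t)\ge\mu_{j+1}$.
\end{proof}

\begin{lemma}\label{Lcover}
Suppose that $M_b(x,y)\ge\theta>0$ for all $x,y\in V$. If $\eps>0$ and $Ne^{-\eps\theta^2N/2}\le1/2$, then
\[
P\Big(\max_xY_x>b+2\eps\Big)\le e^{-\eps\theta^2N/4}.
\]
\end{lemma}

\begin{proof}
Since $E|\xi(y,b)|\ge\theta N$, the event $|\xi(y,b)|\ge\theta N/2$ has probability at least $\theta/2$. Given this event, any fixed vertex is missed by $\xi(y,b+\eps)$ with probability at most $e^{-\eps\theta^2N/2}$. Hence
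\begin{equation}\label{full}
P\big(\xi(y,s)=V\big)\ge\theta/4\qquad\mbox{for all }y\mbox{ and all }s\ge b+\eps.
\end{equation}
Write $|\nu_s|=\sum_y\nu_s(y)$. For $s\ge b$, formula (\ref{nu}) gives
\begin{equation}\label{flat}
\max_z\nu_s(z)\le\int_s^\infty|\nu_u|\,du\le\frac{|\nu_s|}{\theta N}.
\end{equation}

Let $H_s(y)$ be the expected number of $j\le\eta(y,s)$ with $\xi_j(y,s)\ne V$. By (\ref{palm}), $P(\max_xY_x>s)=\nu_sH_s$. Consider a step in the mark of an arrival $(z,u)$. It can contribute to $H$ only if the range set was not yet $V$ before this arrival, and the mark itself has not yet updated all of $V$. Therefore, for $s\le s'$,
\[
0\le H_{s'}(y)-H_s(y)\le\int_s^{s'}\sum_zP\big(z\in\xi(y,u),\ \xi(y,u)\ne V\big)H_u(z)\,du.
\]
So $\nu_sH_s$ is locally Lipschitz. Combining the last display with (\ref{nu}), and then using (\ref{full}) and (\ref{flat}), we find for almost all $s\ge b+\eps$ that
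\[
\frac{d}{ds}\,\nu_sH_s\le-\sum_y\nu_s(y)P\big(\xi(y,s)=V\big)\sum_zH_s(z)\le-\frac{\theta^2N}{4}\,\nu_sH_s.
\]
Integrate over $[b+\eps,b+2\eps]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Choose $b$ and $\eps>0$ with $1-e^{-b}>f_c$ and $q_0=1-e^{-(b+4\eps)}$. Let $2\mu>0$ be the probability that a $b$-avalanche on $\ZZ$ has infinite range. Fix an integer $k_0\ge60/(\eps\mu)$. The avalanches with origin $0$ on $\ZZ$ and on $\{-k_0,\dots,k_0\}$ agree until $k_0$ or $-k_0$ is updated. By symmetry and connectedness, the latter avalanche updates each given vertex with probability at least $\mu$.

Now consider the path $\{0,\dots,L\}$, with $L\ge2k_0$. Put $W=\{k_0,\dots,L-k_0\}$ and $k_{j+1}=\lceil4k_j/3\rceil$. If $x,t\in W$ and $k_j<|x-t|\le k_{j+1}$, the number of points within distance $k_j$ of both is at least $2k_j-k_{j+1}+1\ge2k_j/3$, and they lie in $W$. By Lemma~\ref{Lmon}, we may apply Lemma~\ref{Lspread} with $v=2k_0/3$. It gives $M_{b+\eps}(k_0,L-k_0)\ge\mu/2$. Adding $k_0$ unit steps at both ends, we obtain from (\ref{chain}) that
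\[
M_{b+2\eps}(0,L)\ge\theta:=(1-e^{-\eps})^{2k_0+1}\mu/2.
\]
For $L<2k_0$ this follows from (\ref{chain}) with unit steps alone.

Any two vertices of a connected graph $G$ are the ends of a path in $G$. By Lemma~\ref{Lmon}, all entries of $M^G_{b+2\eps}$ are therefore at least $\theta$, which depends only on $b$ and $\eps$. For large $N$, Lemma~\ref{Lcover} shows that with probability at least $1-e^{-\eps\theta^2N/4}$,
\[
X_x\le b+4\eps+(X_x-Y_x)\qquad\mbox{for all }x.
\]
By (\ref{lock}), the right-hand sides become independent and uniform on $(q_0,1)$ in the original scale. This is the required coupling.

Letting $q_0\downarrow f_c$ gives the lower bound in (\ref{opt}). The upper bound comes from the circles, by the theorem of H\'enard quoted in the introduction.
\end{proof}

\section{A lower bound for general graphs}\label{S4}

On graphs of degree at most $\Delta$, a comparison with a branching process shows that in the limit there is no mass below $1/(\Delta+1)$; see \cite[Theorem 4.2]{MZ03}. At most vertices, $\Delta$ can be replaced by the largest eigenvalue of the adjacency matrix.

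\begin{theorem}\label{T3}
Let $q<1/(1+\lambda)$. There are $C,c>0$, depending only on $q$, $\lambda$ and $\Delta$, such that
\[
\frac1N\sum_xF^x_G(q)\le CN^{-c}
\]
for every connected graph with $N$ vertices, degrees at most $\Delta$, and adjacency eigenvalues at most $\lambda$.
\end{theorem}

The proof uses a second moment estimate in the spirit of the tree-graph inequalities of \cite{AN}. We shall need it again in Section~\ref{S5}.

\begin{lemma}\label{Lmom}
Let $\varphi>0$ and $\psi\ge1$ satisfy $M_b\varphi\le r\varphi$ and $M_b\psi\le r\psi$. Then
\[
E\,\varphi(S_b)\le C\,(\max\psi)\,\nu_b\varphi,
\]
where $C$ depends only on $r$ and $b$.
\end{lemma}

\begin{proof}
Write $\xi=\xi(y,s)$ and $\eta=\eta(y,s)$, and put
\[
P_s(y)=E\big[\varphi(\xi)\psi(\xi)\big],\qquad Q_s(y)=E\big[\eta\,\varphi(\xi)\big].
\]
Each $z\in\xi$ has arrivals at rate $1$. A mark with range set $\hat\xi$ and duration $\hat\eta$ increases $\eta$ by $\hat\eta$. It increases $\varphi(\xi)$ and $\psi(\xi)$ by at most $\varphi(\hat\xi)$ and $\psi(\hat\xi)$. The hypotheses on $\varphi$ and $\psi$ hold at all thresholds $s\le b$.

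First, $\frac d{ds}D_s=M_sD_s$ and $D_0=1\le\psi$, so $D_s\le e^{rb}\psi$. Expanding the products, we then get
\begin{align*}
\frac{d}{ds}P_s&\le M_sP_s+2rP_s,& P_0&\le r^2(\max\psi)\varphi,\\
\frac{d}{ds}Q_s&\le M_sQ_s+rQ_s+e^{rb}P_s,& Q_0&\le r\varphi.
\end{align*}
Apply Gronwall's inequality to $\max(P_s/\varphi)$ and then to $\max(Q_s/\varphi)$. This gives $Q_b\le C(\max\psi)\varphi$. By (\ref{palm}), $E\,\varphi(S_b)\le\nu_bQ_b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
The matrix $M_0$ is the identity plus the adjacency matrix. Its norm is at most $1+\lambda$ on $\ell^2$, and at most $1+\Delta$ on $\ell^\infty$. Fix $\gamma$ with $q<\gamma<1/(1+\lambda)$. By Riesz-Thorin interpolation there is $a>2$ such that the norm of $\gamma M_0$ on $\ell^a$ is bounded by a constant less than $1$. So $\varphi=\sum_{j\ge0}\gamma^jM_0^j{\bf 1}$ satisfies
\[
1\le\varphi\le CN^{1/a},\qquad M_0\varphi\le\varphi/\gamma.
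\]
Since $p(0,b)=q$, (\ref{ric}) gives $M_b\varphi\le\varphi/(\gamma-q)$. Lemma~\ref{Lmom} with $\psi=\varphi$ now yields $E|S_b|\le CN^{2/a}$. Finally, $F^x_G(q)\le P(x\in S_b)$.
\end{proof}

\subsection{Examples}

\noindent{\bf 1. A tree with a tail.}
The condition in \cite[Theorem 4.1]{MZ03} asks that, for some constant $C$ and all $i$,
\[
C\Big(\frac45\Big)^i\min_x|B(x,\lfloor r_i/3\rfloor)|\ge\log\max_x\big|\{y:\dist(x,y)=\lceil2r_i/3\rceil\}\big|,
\]
where $r_i=\lfloor(4/3)^{i+2}\rfloor$. Attach a path of length $n$ to the root of $T_n$. For $r_i\le n$, the minimum on the left and the logarithm on the right are both of order $r_i$. So the condition fails for this family, while Theorem~\ref{T1} applies.

\medskip\noindent{\bf 2. Trees of bounded degree.}
A finite tree with degrees at most $d+1$ has $\lambda\le2\sqrt d$. So on all such trees, most fitnesses are asymptotically above $1/(1+2\sqrt d)$. The branching comparison gives only $1/(d+2)$. By Theorem~\ref{T2}, the order $d^{-1/2}$ cannot be improved.

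\medskip\noindent{\bf 3. Other non-amenable graphs.}
Let $H$ be an infinite, locally finite transitive graph whose adjacency operator has norm $\lambda$. By \cite[Theorem 1.3]{GMN}, $f_c(H)$ is at most the critical value of site percolation on $H$. Suppose that the latter is smaller than $1/(1+\lambda)$. Then, on large finite connected subgraphs of $H$, most fitnesses lie above a threshold strictly larger than $f_c(H)$. For $H=T$ this argument requires $d\ge6$, and it does not give the limit law. We do not know whether the strict inequality holds on every non-amenable transitive graph.

\section{Proof of Theorem \ref{T2}}\label{S5}

Fix an end of $T$, so that every vertex has one parent and $d$ children. Let $h$ be a height function that increases by $1$ from child to parent. We realise $T_n$ as a vertex of height $n$ together with its descendants of non-negative height. Observe that
\begin{equation}\label{ball}
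B_T(x,R)\subseteq T_n\qquad\mbox{if }x\in T_n\mbox{ and }R\le h(x)\le n-R.
\end{equation}

By Lemma~\ref{Lmon}, $M^G_b(x,y)$ increases to a limit $M^T_b(x,y)$ as the finite subtree $G$ increases to $T$. The limit depends only on $k=\dist(x,y)$, and we denote it by $m_k(b)$. Since range sets are connected, $m_k(b)$ is non-increasing in $k$. Lemma~\ref{Lineq}, with finitely supported weights in (\ref{conc}), passes to the limit and holds for $M^T$. Define
\[
b^*=\inf\Big\{b:\inf_km_k(b)>0\Big\},\qquad f^*=1-e^{-b^*}.
\]

Put $K_k(b)=d^{k/2}m_k(b)$ and $\varphi(x)=d^{h(x)/2}$. A geodesic first goes up and then down. Counting geodesics of length $k\ge1$ by the number of upward steps gives
\[
\sum_{t:\,\dist(x,t)=k}\frac{\varphi(t)}{\varphi(x)}=d^{k/2}\Big(2+(k-1)\frac{d-1}d\Big).
\]
Hence $M^T_b\varphi=\rho(b)\varphi$, where $\rho(0)=1+2\sqrt d$ and
\begin{equation}\label{rho}
\rho(b)\le\sum_{k\ge0}(k+1)K_k(b)\le2\rho(b).
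\end{equation}
If $\rho(b')<\infty$, then $m_k(b')\to0$, so $b'\le b^*$. Together with (\ref{ric}), this shows that
\begin{equation}\label{mf}
p(b,b^*)\,\rho(b)\ge1\qquad\mbox{for all }b\le b^*.
\end{equation}

The first lemma says that $m_k$ cannot be much larger than $d^{-k/2}$ below $b^*$.

\begin{lemma}\label{Lsuper}
(a) For all $b>0$ and $k\ge1$ we have $b^*\le b+80d/K_k(b)$.

(b) For $b>b^*$, the entries of $M_b^{T_n}$ are bounded away from zero, uniformly in $n$.
\end{lemma}

\begin{proof}
Fix $b$ and $k$, and put $\mu=m_k(b)/2$, which is positive by (\ref{chain}). Choose $R\ge k$ such that $M_b^{B(x,R)}(x,y)\ge\mu$ whenever $\dist(x,y)\le k$. For $n\ge2R$, the vertices of $T_n$ with heights in $[R,n-R]$ form disjoint copies of $T_{n-2R}$, which we call blocks. Let $W$ be a block. By (\ref{ball}) and Lemma~\ref{Lmon}, $M^{T_n}_b(x,y)\ge\mu$ for $x,y\in W$ with $\dist(x,y)\le k$.

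Let $x,t\in W$ be at distance $l+1\ge2$, and put $i=\lceil(l+1)/2\rceil$. After exchanging $x$ and $t$ if necessary, the first $i$ steps from $x$ to $t$ go up, to a vertex $z$ with $\dist(z,t)\le i$. Since $0\le l-i\le i$, the descendants of $z$ at distance $l-i$ belong to $W$. They are within distance $l$ of both $x$ and $t$, and there are $d^{l-i}\ge d^{l/2-1}$ of them.

As $\sqrt d>4/3$, Lemma~\ref{Lspread} applies with $k_j=k+j$ and $v=d^{k/2-1}$. It gives
\begin{equation}\label{block}
M^{T_n}_{b'}(x,y)\ge\mu/2\quad\mbox{for all }x,y\in W,\qquad\mbox{where }b'=b+80d/K_k(b).
\end{equation}
Letting $n\to\infty$ shows that $\inf_jm_j(b')>0$, which proves (a).

For (b), let $b^*<b<b''$. Then $K_k(b)\to\infty$, so we can choose $k$ with $b'<b''$. Any two vertices of $T_n$ are joined, through the root, by at most $4R$ unit steps and at most two jumps within blocks. By (\ref{chain}) and (\ref{block}), all entries of $M^{T_n}_{b''}$ are at least $p(b',b'')^{4R+2}\mu^2/4$.
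\end{proof}

We can now prove the numerical bounds in Theorem~\ref{T2}(c). Taking $b=0$ in (\ref{mf}) gives $f^*\ge1/(1+2\sqrt d)$. By (\ref{chain}), $K_k(b)\ge d^{k/2}(1-e^{-b})^k$. This is unbounded in $k$ if $1-e^{-b}>d^{-1/2}$, so Lemma~\ref{Lsuper}(a) gives $f^*\le d^{-1/2}$. In particular $0<b^*<\infty$.

Next we improve the boundedness of $K_k$ below $b^*$ to exponential decay.

\begin{lemma}\label{Lsub}
Let $b<b^*$. Then $\rho(b)<\infty$, and there is $\kappa\in(1,\sqrt d)$ such that $\psi=\kappa^{-h}\varphi$ satisfies $M^T_b\psi\le(\rho(b)+1)\psi$.
\end{lemma}

\begin{proof}
Put $\eps=(b^*-b)/4$. By Lemma~\ref{Lsuper}(a), there is $A<\infty$ with $K_k(s)\le A$ for all $k$ and all $s\le b+2\eps$. Fix such an $s$, and two vertices $x,t$ at distance $k\ge1$. For a vertex $y$, let $i=\dist(x,y)$ and $j=\dist(y,t)$, and let $l$ be the distance from $y$ to the geodesic between $x$ and $t$. Thus $i+j=k+2l$.

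We apply (\ref{conc}) with $w_y=m_j(s)$ if $3l\le\min(i,j)$, and $w_y=0$ otherwise. These weights have finite support, since $3l\le i\le k+l$ on it. At most $d^l$ vertices have given values of $j$ and $l$. Hence
\[
w\le\sum_{j\ge0}Ad^{-j/2}\cdot2d^{j/3}=:A'<\infty.
\]
Conversely, suppose that $i,j\ge1$, $0\le3l\le\min(i,j)$ and $i+j=k+2l$. Then at least $d^l/2$ vertices have these values of $i,j,l$. Using $1-e^{-u}\ge u/(1+u)$, we obtain for $\eps'\le\eps$ that
\[
K_k(s+\eps')\ge\frac{\eps'}{2(1+\eps A')}\sum_{(i,j,l)}K_i(s)K_j(s),
\]
where the sum is over all such triples. For given $i,j\le n$ there are at least $\min(i,j)/3$ admissible values of $l$, and each corresponds to some $k\in[\max(i,j),2n]$. So $\sigma_n(s)=\sum_{k=1}^nkK_k(s)$ satisfies
\[
\sigma_{2n}(s+\eps')\ge c\,\eps'\sigma_n(s)^2,\qquad c=\frac1{6(1+\eps A')}.
\]
Put $b_0=b$, $b_{j+1}=b_j+2^{-j}\eps$ and $u_j=c\,\eps\,2^{-j-1}\sigma_{2^jn}(b_j)$. Then $u_{j+1}\ge u_j^2$. On the other hand $u_j=O(2^j)$, because $\sigma_{2^jn}(b_j)\le A4^jn^2$. Hence $u_0\le1$, that is, $\sigma_n(b)\le2/(c\eps)$ for all $n$. By (\ref{rho}), $\rho:=\rho(b)$ is finite.

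For the second claim, let $\kappa>1$ and $R\ge1$. Put $\omega(x,t)=\kappa^{\min(\dist(x,t),R)}$ and
\[
\delta(s)=\sum_tM^T_s(x,t)\big(\omega(x,t)-1\big)\frac{\varphi(t)}{\varphi(x)}.
\]
This is finite for $s\le b$ and does not depend on $x$. Since $\omega(x,t)\le\omega(x,y)\omega(y,t)$, inequality (\ref{upper}) gives, for $s\le s'\le b$ and $p=p(s,s')$,
\begin{align*}
\delta(s')&\le\delta(s)+p\big[(\rho(s)+\delta(s))(\rho(s')+\delta(s'))-\rho(s)\rho(s')\big]\\
&\le\delta(s)+p\big[\rho\,\delta(s)+(\rho+\delta(s))\,\delta(s')\big].
\end{align*}
If $\delta(s)\le1$ and $p\le1/(2\rho+2)$, it follows that $\delta(s')\le3\delta(s)$. Divide $[0,b]$ into $J$ intervals on which $p\le1/(2\rho+2)$. Choose $\kappa\in(1,\sqrt d)$ such that $\delta(0)=2\sqrt d\,(\kappa-1)\le3^{-J}$. Then $\delta(b)\le1$ for every $R$. Letting $R\to\infty$, we find
\[
\sum_tM^T_b(x,t)\kappa^{\dist(x,t)}\varphi(t)\le(\rho+1)\varphi(x).
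\]
The claim follows, since $h(x)-h(t)\le\dist(x,t)$.
\end{proof}

The last lemma shows that the decay rate $d^{-1/2}$ is approached as $b\uparrow b^*$.

\begin{lemma}\label{Lnear}
For every $\beta\in(0,d^{-1/2})$ there are $b'<b^*$ and $c>0$ such that, for all $n$ and $x\in T_n$, the expected number of leaves in $\xi_{T_n}(x,b')$ is at least $c(d\beta)^{h(x)}$.
\end{lemma}

\begin{proof}
Suppose that $p(b,b^*)m_k(b)\le\beta^k$ for all $b<b^*$ and $k\ge1$. Choose $\gamma\in(0,1)$ with $\beta^\gamma<d^{-1/2}$. Since $m_k\le m_k^\gamma$, (\ref{rho}) gives $\rho(b)\le Cp(b,b^*)^{-\gamma}$. This contradicts (\ref{mf}) as $b\uparrow b^*$. Hence there are $b<b'<b^*$ and $R\ge k\ge1$ such that
\[
p(b,b')\,M_b^{B(x,R)}(x,y)\ge\beta^k\qquad\mbox{whenever }\dist(x,y)=k.
\]
Let $y$ be a leaf of $T_n$ below $x$. The geodesic from $x$ to $y$ can be cut into at most $2R$ unit steps, together with pieces of length $k$ that start at heights in $[R,n-R]$. By (\ref{ball}) and (\ref{chain}), $M^{T_n}_{b'}(x,y)\ge p(b,b')^{2R}\beta^{h(x)}$. Now sum over the $d^{h(x)}$ choices of $y$.
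\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
We work on $T_n$, and constants do not depend on $n$. By Lemmas~\ref{Lsuper}(b) and~\ref{Lcover},
\begin{equation}\label{above}
P\Big(\max_xY_x>b\Big)\to0\qquad\mbox{for every }b>b^*.
\end{equation}

Now let $b<b^*$, and take $\kappa$ and $\psi$ from Lemma~\ref{Lsub}. On $T_n$ we have $1\le\psi\le d^{n/2}\kappa^{-n}$. Since $M^{T_n}\le M^T$, Lemma~\ref{Lmom} applies with $r=\rho(b)+1$. By symmetry, $P(Y_x\le b)$ depends only on $h(x)$. The vertices of $T_n$ at that height have total $\varphi$-weight $d^{n-h(x)/2}\ge d^{n/2}$. Therefore
\begin{equation}\label{first}
P(Y_x\le b)\le d^{-n/2}E\,\varphi(S_b)\le C\kappa^{-n}\,\nu_b\varphi.
\end{equation}

To bound $\nu_b\varphi$, we pass to a threshold closer to $b^*$. Apply Lemma~\ref{Lnear} with $\beta=(d\kappa)^{-1/2}$. We may assume that $b'>b$. A step updates at most $d+2$ vertices, so
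\[
D_{b'}(y)\ge\frac{c\,(d\beta)^{h(y)}}{d+2}\ge\frac{c}{d+2}\,\kappa^{-n/2}\varphi(y).
\]
As $\nu_{b'}D_{b'}=1$, this gives $\nu_{b'}\varphi\le C\kappa^{n/2}$. By (\ref{nu}), for $s\le b'$,
\[
-\frac d{ds}\,\nu_s\varphi=\nu_s(M^{T_n}_s\varphi)\le\rho(b')\,\nu_s\varphi,
\]
and $\rho(b')<\infty$ by Lemma~\ref{Lsub}. Hence also $\nu_b\varphi\le C\kappa^{n/2}$, and (\ref{first}) becomes
\begin{equation}\label{below}
P(Y_x\le b)\le C\kappa^{-n/2}\qquad\mbox{for all }x\in T_n.
\end{equation}
Since $X_x\ge Y_x$, this proves (b).

By (\ref{above}) and (\ref{below}), $Y_x\to b^*$ in probability, uniformly in $x$. By (\ref{lock}), the total variation distance in (a), for vertices $x_1,\dots,x_k$, is at most $\sum_iE\min(1,|Y_{x_i}-b^*|)$. This proves (a).

It remains to show that $f_c(T)<f^*$. Apply Lemma~\ref{Lnear} with some $\beta\in(1/d,d^{-1/2})$. Fix $b''\in(b',b^*)$ and put $p=p(b',b'')$. Since $d\beta>1$, there is $k\ge1$ such that the number $Z$ of leaves updated by a $b'$-avalanche from the root of $T_k$ satisfies $pEZ>1$. Let $\theta_j$ be the probability that a $b''$-avalanche from the root of $T_{jk}$ updates a leaf, so that $\theta_0=1$.

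Consider the avalanche from the root of $T_{(j+1)k}$. By Lemma~\ref{Lmon}, the number of vertices at depth $k$ in its range set at threshold $b'$ dominates $Z$. These vertices are the roots of disjoint copies of $T_{jk}$. Above $b'$, keep only the arrivals in these copies. Using Lemma~\ref{Lmon}, shrink the range set of each mark to that of an avalanche on the copy concerned. This removes arrows, and leaves independent graphical representations of the copies. By the argument for (\ref{zeta}), each of the roots is connected to a leaf at threshold $b''$ with probability at least $p\theta_j$. Hence
\[
\theta_{j+1}\ge1-E\,(1-p\theta_j)^Z.
\]
So $\theta_j$ is at least the survival probability of a branching process whose offspring number is binomial with parameters $Z$ and $p$. This probability is positive, because $pEZ>1$.

Finally, the avalanches with origin $x$ on $T$ and on $B(x,jk)$ agree until a vertex at distance $jk$ is updated. This ball contains a copy of $T_{jk}$ rooted at $x$. By Lemma~\ref{Lmon}, the $b''$-avalanche on $T$ therefore has infinite range with probability at least $\inf_j\theta_j>0$. Thus $f_c(T)\le1-e^{-b''}<f^*$.
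\end{proof}

\end{document}
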